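\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\db}{\overline{\partial}}
\newcommand{\zb}{\overline{z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mock period functions and sesquiharmonic Maass forms without
Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Diamantis and Raum completed a generating function of non-critical
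$L$-values to a period function, recovered it from a sesquiharmonic Maass form,
and proved an Eichler-Shimura isomorphism for such period functions. We give a
short proof of all three results. A single completion lemma, which rests on the
$\db$-equation in a plane domain, supplies all the holomorphic functions that
have to be constructed. Up to its holomorphic part, the sesquiharmonic form is
written down directly, by means of the Taylor polynomial of a mock modular form.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The purpose of this note is to simplify the proofs of the main results of
\cite{BDR}, which tie non-critical values of $L$-functions to mock modular
forms. We begin by recalling the objects on both sides.

A mock modular form is a holomorphic function that becomes modular once a
suitable non-holomorphic function is added to it. For $z=x+iy$ in the upper
half-plane $\HH$ and $m\in2\Z$, the failure of holomorphy in weight $m$ is
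measured by
\[
\xi_mA:=2iy^m\,\overline{\db A},\qquad \db:=\partial/\partial\zb ,
\]
and modularity refers to the action $A|_m\g(z):=(cz+d)^{-m}A(\g z)$ of
$\g=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)$ in
$\G:=\mathrm{SL}_2(\Z)$. Put
$S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
$T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U:=TS$.
We say that $P$ satisfies the \textit{period relations} in weight $m$ if
\[
P|_m(1+S)=P|_m\left(1+U+U^2\right)=0.
\]

On the side of $L$-values, let $k\ge2$ be even and let $f$ lie in the space
$S_k$ of cusp forms of weight $k$ for $\G$. Its Eichler integral and its period
polynomial are
\[
F_f(z):=\int_z^{i\infty}f(w)(w-z)^{k-2}dw,\qquad
r_f(z):=\int_0^{i\infty}f(w)(w-z)^{k-2}dw .
\]
The latter lies in the space $V_{k-2}$ of polynomials of degree at most $k-2$
and encodes the critical values $L_f(1),\dots,L_f(k-1)$. Choie and Diamantis
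\cite{CD} found that the values at larger integers are encoded in the
derivatives at $0$ of
\[
r_{f,2}(z):=\int_0^{i\infty}\frac{F_f(w)}{(wz-1)^k}\,dw .
\]

The \textit{first} result of \cite{BDR} completes this function. Let $W_{k,2}$
be the space of smooth $P:\HH\to\C$ that satisfy the period relations in weight
$k$ and have $\xi_kP\in V_{k-2}$.

\begin{theorem}[\cite{BDR}, Theorem 1.1]\label{A}
For every $f\in S_k$, the space $W_{k,2}$ contains
\[
\widehat r_{f,2}(z):=r_{f,2}(z)-\int_{-\zb}^{i\infty}\frac{r_f(w)}{(w+z)^k}\,dw .
\]
\end{theorem}

The \textit{second} result, whose original proof demands the most analysis,
concerns modular functions of weight $k$ killed by $\xi_k\xi_{2-k}\xi_k$. The
terminology is recalled in Section \ref{sesqui}.

\begin{theorem}[\cite{BDR}, Theorems 1.3 and 4.5]\label{B}
Every $f\in S_k$ admits a sesquiharmonic Maass form $M_{f,2}$ whose harmonic
part satisfies $M_{f,2}^{+-}|_k(S-1)=\widehat r_{f,2}$.
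\end{theorem}

The \textit{third} result describes all of $W_{k,2}$. It involves a companion
$\widehat r^{\,*}_{g,2}$ of $\widehat r_{g,2}$ and a space $U_{k,2}$ of
periodic functions, defined in Sections \ref{mock} and \ref{ESsec}.

\begin{theorem}[\cite{BDR}, Theorems 1.5 and 5.3]\label{C}
For each $P\in W_{k,2}$ there is exactly one pair $f,g\in S_k$ with
$P-\widehat r_{f,2}-\widehat r^{\,*}_{g,2}\in U_{k,2}|_k(S-1)$.
\end{theorem}

In \cite{BDR}, Theorem \ref{B} is proved by writing $f$ in terms of Poincar\'e
series, differentiating Maass Poincar\'e series in the spectral parameter, and
computing with Whittaker functions. Later constructions of such forms
(\cite[\S6.3.3]{BK}, \cite{Ma}, \cite{ABR}) also use spectral derivatives.
Theorem \ref{A} is deduced in \cite{BDR} from an identity of \cite{CD}, while
Theorem \ref{C} draws on the harmonic Maass forms of \cite{BGKO,Fay}, a
separate computation with regularized integrals, and a vanishing theorem for
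cohomology with holomorphic coefficients.

Our point is that this vanishing theorem, in a form that controls the cusp
(Lemma \ref{comp}), makes the rest of the machinery unnecessary. In weight
$2-k$ it gives a mock modular form $h$ with period $r_f(-z)$. In weight $k$ it
then gives a $q$-series $K$ for which
\begin{equation}\label{formula}
M_{f,2}(z)=K(z)+\int_{-\zb}^{i\infty}\frac{F_f(w)}{(w+z)^k}\,dw
-\sum_{\ell=0}^{k-2}\frac{h^{(\ell)}(z)}{\ell!}\,
\frac{(\zb-z)^{\ell+1-k}}{\ell+1-k}
\end{equation}
is modular. The integral is exactly the harmonic part, and sesquiharmonicity
comes down to a telescoping sum. Theorem \ref{C} follows from one more use of
the lemma. What we give up is a series representation for $K$, which the
theorems do not require.

We prove Lemma \ref{comp} in full. Beyond standard facts on $\G$ and the modular
functions $j$ and $\lambda$, only two results are quoted: the solvability of
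$\db v=\varphi$ on open subsets of $\C$ and, for Theorem \ref{C} alone, the
classical Eichler-Shimura isomorphism.

Several of the ingredients have a history. Lemma \ref{comp} and its method of
proof are classical in substance; see Kra \cite{Kr} and, for integrals with
poles at the cusps, Knopp \cite{Kn}. Harmonic lifts of holomorphic forms were
obtained from the $\db$-equation by Bruinier and Funke \cite[Theorem 3.7]{BF},
and related to the vanishing of a cohomology class by Bruggeman, Choie and
Diamantis \cite{BCD}. The map $h\mapsto h^\flat$ of Section \ref{sesqui} is the
flipping operator \cite{BKR,BK}, applied to a holomorphic function. Horizontal
paths replace regularized integrals in \cite{BFI} and \cite{DR}. What we
contribute is formula \eqref{formula} and the reduction of the theorems to one
lemma.

\section{Cusp forms, periods and a completion lemma}

Write $\OO$ for the space of holomorphic functions on $\HH$, and $\QQ$ for the
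subspace of those of the form $\sum_{n\gg-\infty}c(n)q^n$, where
$q:=e^{2\pi iz}$. \textit{Periodic} means fixed by $T$, and \textit{invariant}
means fixed by $\G$. The operator $\xi_m$ is antilinear, has kernel $\OO$, and
satisfies $\xi_m(A|_m\g)=(\xi_mA)|_{2-m}\g$. Since $S^2=U^3=-1$,
\begin{equation}\label{cob}
\text{for periodic $A$, the function $A|_m(S-1)=A|_m(U-1)$ satisfies the period
relations.}
\end{equation}
For holomorphic functions there is a converse.

\begin{lemma}\label{comp}
Let $m\in2\Z$. If $P\in\OO$ satisfies the period relations in weight $m$, then
$P=H|_m(S-1)$ for some $H\in\QQ$.
\end{lemma}

\begin{proof}
We find a smooth solution, make it holomorphic, and then correct it at the cusp.

The group $\overline\G:=\G/\{\pm1\}$ has the presentation
$\langle S,U\mid S^2,U^3\rangle$. Hence there are $p_\g\in\OO$ with
$p_{\g\delta}=p_\g|_m\delta+p_\delta$ and $p_S=p_U=P$. From $U=TS$ we get
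$p_T=0$. Take a smooth $\chi_0\ge0$ that is positive on the closed standard
fundamental domain and supported in $\{|x|\le1,\ y\ge\frac12\}$. Dividing it by
the locally finite sum $\sum_{\g\in\overline\G}\chi_0(\g z)$ gives a smooth
$\chi$ with $\sum_\g\chi(\g z)=1$. Then $B(z):=-\sum_\g\chi(\g z)p_\g(z)$
satisfies
\[
B|_m\delta=-\sum_\g\chi(\g\delta z)\,(p_{\g\delta}-p_\delta)=B+p_\delta
\qquad(\delta\in\overline\G).
\]

Applying $\db$ yields
$(\db B)(\delta z)\,\delta'(z)^{m/2}\,\overline{\delta'(z)}=\db B(z)$. The
function $\lambda$ identifies $\G(2)\backslash\HH$ with
$\Omega:=\C\setminus\{0,1\}$, and $\lambda'$ has no zeros. Therefore
\[
\db B=(\lambda')^{m/2}\,\overline{\lambda'}\cdot(\varphi\circ\lambda)
\qquad\text{for some }\varphi\in C^\infty(\Omega).
\]
On any open subset of $\C$, the equation $\db v=\varphi$ with smooth $\varphi$
has a smooth solution \cite[Theorem 1.4.4]{Ho}. With such a $v$, the function
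$C:=(\lambda')^{m/2}(v\circ\lambda)$ is fixed by $\G(2)$ in weight $m$, and
$B-C$ is holomorphic. So is $B-C|_m\delta=(B-C)|_m\delta-p_\delta$. It follows
that
\[
H_0:=B-\frac16\sum_{\delta\in\G(2)\backslash\G}C|_m\delta
\]
is holomorphic and, the sum being invariant, periodic with $H_0|_m(S-1)=P$.

Choose a form $\phi=E_4^aE_6^b\Delta^c$ of weight $m$, with integers $a,b\ge0$
and $c\in\Z$. As $1/j$ is a local coordinate at $q=0$, there is a Laurent
expansion $H_0/\phi=\sum_{n\in\Z}b_nj^n$ for large $y$. The series
$\sum_{n\ge0}b_nX^n$ converges for large $|X|$, and hence everywhere. Thus
$H:=H_0-\phi\sum_{n\ge0}b_nj^n$ is holomorphic on $\HH$ and differs from $H_0$
by an invariant function. Since $H/\phi\to0$ as $q\to0$, we have $H\in\QQ$.
\end{proof}

Now let $f=\sum_{n\ge1}a(n)q^n\in S_k$. Termwise integration gives
\begin{equation}\label{Ff}
F_f(z)=i^{k-1}(k-2)!\sum_{n\ge1}\frac{a(n)}{(2\pi n)^{k-1}}\,q^n .
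\end{equation}
The integral $F_f^-(z):=\int_{-\zb}^{i\infty}f(w)(w+z)^{k-2}dw$ is periodic as
well, and the substitution $w\mapsto-1/w$ shows that
\[
F_f|_{2-k}(1-S)=r_f(z),\qquad F_f^-|_{2-k}(1-S)=r_f(-z).
\]
By \eqref{cob} and Lemma \ref{comp}, there is therefore a function
\begin{equation}\label{Mf}
M_f^+\in\QQ\qquad\text{with}\qquad M_f^+|_{2-k}(1-S)=r_f(-z).
\end{equation}
It is the holomorphic part of the harmonic Maass form $M_f^+-F_f^-$, as in
\cite[Theorem 1.2]{BDR}. Everything below holds for any choice of $M_f^+$
satisfying \eqref{Mf}.

Finally, set $h^c(z):=\overline{h(-\zb)}$. This antilinear involution preserves
$S_k$ and commutes with the action of $S$. By \eqref{Ff},
\begin{equation}\label{conj}
F_f^c=-F_{f^c},\qquad\text{and hence}\qquad r_f^c=-r_{f^c}.
\end{equation}

\section{Mock period functions}\label{mock}

The companion of $\widehat r_{f,2}$ is defined in \cite{BDR} by
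\[
\widehat r^{\,*}_{f,2}(z):=
\left(R.\!\int_0^{i\infty}\frac{M_f^+(w)}{(w+z)^k}\,dw\right)\Big|_kS
-\int_{-\zb}^{i\infty}\frac{r_f(-w)}{(w+z)^k}\,dw .
\]
The regularization at $i\infty$ consists in inserting a factor $e^{uw}$ with
$\mathrm{Im}(u)\gg0$ and continuing to $u=0$. For the cusp $0$, one cuts the
path at any point of $\HH$ and applies $w\mapsto-1/w$ to the lower piece. The
continuation can have branch points on the imaginary $u$-axis, so a side must
be fixed. We let $u\to0$ through $\mathrm{Re}(u)<0$; for the other side,
replace $+\infty$ by $-\infty$ below.

A horizontal path lets us treat $\widehat r_{f,2}$ and $\widehat r^{\,*}_{f,2}$
together. For $h\in\QQ+V_{k-2}$, put
\[
Ih(z):=\int_{-\zb}^{-\zb+\infty}\frac{h(w)}{(w+z)^k}\,dw
=\int_0^{+\infty}\frac{h(t-\zb)}{(t+z-\zb)^k}\,dt .
\]
The last integrand is holomorphic in $z$ and $\zb$, viewed as independent
variables, and is $O(t^{-2})$ locally uniformly in them. So $Ih$ is
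real-analytic, and it is periodic if $h$ is. Differentiating the lower limit of
the first integral gives $\db Ih=(2iy)^{-k}h(-\zb)$, that is,
\begin{equation}\label{xiI}
\xi_kIh=(2i)^{1-k}h^c .
\end{equation}

Moreover, $Ih(z)=R.\!\int_{-\zb}^{i\infty}h(w)(w+z)^{-k}dw$. Indeed, if
$\mathrm{Re}(u)<0$ and $\mathrm{Im}(u)\gg0$, then $e^{uw}h(w)$ decays
exponentially in the quadrant between the vertical and the horizontal ray, so
both rays give the same integral. The horizontal integral is holomorphic for
$\mathrm{Re}(u)<0$ and tends to $Ih(z)$ as $u\to0$, by dominated convergence.
If $h\in\C F_f+V_{k-2}$, the integrand is $O(|w|^{-2})$ in the quadrant, and
$Ih(z)$ is the ordinary vertical integral.

The following statement contains Theorem \ref{A}.

\begin{theorem}\label{period}
For $f\in S_k$ we have
\begin{align}
\widehat r_{f,2}&=(IF_f)|_k(S-1),&
\widehat r^{\,*}_{f,2}&=(IM_f^+)|_k(S-1),\label{per1}\\
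\xi_k\widehat r_{f,2}&=(2i)^{1-k}r_{f^c}(z),&
\xi_k\widehat r^{\,*}_{f,2}&=(2i)^{1-k}r_{f^c}(-z).\label{per2}
\end{align}
In particular, both functions lie in $W_{k,2}$.
\end{theorem}

\begin{proof}
Let $h$ be $F_f$ or $M_f^+$, so that $\rho:=h|_{2-k}(1-S)$ is $r_f(z)$ or
$r_f(-z)$. Cutting the path at $-\zb$ and putting $w=-1/v$ in the lower piece,
we get
\[
R.\!\int_0^{i\infty}\frac{h(w)\,dw}{(w+z)^k}
=Ih(z)-R.\!\int_{1/\zb}^{i\infty}\frac{(h|_{2-k}S)(v)\,dv}{(vz-1)^k}
=Ih-\bigl(I(h-\rho)\bigr)|_kS .
\]
Applying $|_kS$ and subtracting $I\rho$ gives \eqref{per1}. By \eqref{xiI}, the
image of $(Ih)|_k(S-1)$ under $\xi_k$ is $-(2i)^{1-k}\rho^c$, so \eqref{per2}
follows from \eqref{conj}. The period relations hold by \eqref{cob}.
\end{proof}

\section{Sesquiharmonic Maass forms}\label{sesqui}

We first recall the definitions of \cite{BDR}. Let
$D:=\frac1{2\pi i}\frac{\partial}{\partial z}$.

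\begin{definition}
Consider real-analytic invariant functions on $\HH$ that are $O(e^{Cy})$ for
some $C$ as $y\to\infty$. Such a function $G$ of weight $2-k$ is a
\textit{harmonic Maass form} if $\xi_k\xi_{2-k}G=0$, and it lies in $H^+_{2-k}$
if also $D^{k-1}G\in S_k$. Such a function $M$ of weight $k$ is a
\textit{sesquiharmonic Maass form} if $\xi_k\xi_{2-k}\xi_kM=0$, and it lies in
$H^+_{k,2}$ if also $\xi_kM\in H^+_{2-k}$.
\end{definition}

The \textit{harmonic part} $M^{+-}$ of $M\in H_{k,2}^+$ is the second sum in the
expansion
\begin{equation}\label{exp}
M=\sum_{n\gg-\infty}\alpha_nq^n+\sum_{n>0}\beta_n\G(1-k,4\pi ny)q^{-n}
+\sum_{\substack{n\gg-\infty\\n\ne0}}c_n\mathbf\Gamma_{k-1}(4\pi ny)q^n
+c_0y^{1-k}.
\end{equation}
Here $\G(s,t)$ is the incomplete gamma function and, because
$\G(k-1,t)=(k-2)!\,e^{-t}\sum_{\ell=0}^{k-2}t^\ell/\ell!$,
\begin{equation}\label{bold}
\mathbf\Gamma_{k-1}(t):=\int_t^{\mathrm{sgn}(t)\infty}\G(k-1,u)\,e^uu^{-k}du
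=-(k-2)!\sum_{\ell=0}^{k-2}\frac{t^{\ell+1-k}}{\ell!\,(\ell+1-k)} .
\end{equation}
The functions of $y$ attached to a given power of $q$ have different orders of
decay, so an expansion \eqref{exp} is unique.

For $h\in\OO$, let $t_zh\in V_{k-2}$ be the Taylor polynomial of $h$ at $z$ of
order $k-2$, and define
\begin{align*}
h^\flat(z)&:=\overline{(t_zh)(\zb)}
=\sum_{\ell=0}^{k-2}\frac{\overline{h^{(\ell)}(z)}}{\ell!}\,(z-\zb)^\ell,\\
\NN h(z)&:=\sum_{\ell=0}^{k-2}\frac{h^{(\ell)}(z)}{\ell!}\,
\frac{(\zb-z)^{\ell+1-k}}{\ell+1-k}.
\end{align*}

\begin{lemma}\label{taylor}
For $h\in\OO$ and $\g\in\G$, the following hold.
\begin{enumerate}
\item[i)] $(h|_{2-k}\g)^\flat=h^\flat|_{2-k}\g$.
\item[ii)] $\xi_k\NN h=(2i)^{1-k}h^\flat$.
\item[iii)] $\xi_{2-k}h^\flat$ is holomorphic, and $D^{k-1}h^\flat=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The polynomial $(t_{\g z}h)|_{2-k}\g$ lies in $V_{k-2}$, and its difference
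with $h|_{2-k}\g$ vanishes to order at least $k-1$ at $z$. It is therefore
$t_z(h|_{2-k}\g)$. Evaluate at $\zb$ and conjugate.

ii) Differentiating each term gives $\db\NN h=(2iy)^{-k}(t_zh)(\zb)$.

iii) The sum for $\db h^\flat$ telescopes to
$\overline{h^{(k-1)}(z)}\,(2iy)^{k-2}/(k-2)!$, so $\xi_{2-k}h^\flat$ is a
constant multiple of $h^{(k-1)}$. Also, $h^\flat$ is a polynomial in $z$ of
degree at most $k-2$ with antiholomorphic coefficients, so $D^{k-1}$ kills it.
\end{proof}

We can now prove Theorem \ref{B} in the precise form of
\cite[Theorem 4.5]{BDR}.

\begin{theorem}\label{main}
For $f\in S_k$ there is a $K\in\QQ$ such that
$M_{f,2}:=K+IF_f-\NN M_f^+$ lies in $H_{k,2}^+$. It satisfies
\[
D^{k-1}\xi_kM_{f,2}=-\frac{(k-2)!}{(4\pi)^{k-1}}f^c,\qquad
M_{f,2}^{+-}=IF_f,\qquad M_{f,2}^{+-}|_k(S-1)=\widehat r_{f,2}.
\]
\end{theorem}

\begin{proof}
Write $h:=M_f^+$. The functions $A:=IF_f-\NN h$ and $G:=F_f^c-h^\flat$ are
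periodic, and $\xi_kA=(2i)^{1-k}G$ by \eqref{xiI} and Lemma \ref{taylor} ii).
An element of $V_{k-2}$ is its own Taylor polynomial, so \eqref{Mf} and Lemma
\ref{taylor} i) give
\[
h^\flat|_{2-k}(1-S)=\overline{r_f(-\zb)}=r_f^c=F_f^c|_{2-k}(1-S).
\]
Hence $G$ is invariant, and so $A|_k(1-S)$ is holomorphic. By \eqref{cob} and
Lemma \ref{comp}, it equals $K|_k(S-1)$ for some $K\in\QQ$. Thus
$M_{f,2}=K+A$ is invariant, with $\xi_kM_{f,2}=(2i)^{1-k}G$.

Lemma \ref{taylor} iii) shows that $\xi_k\xi_{2-k}G=0$ and, together with
\eqref{conj} and \eqref{Ff}, that
\[
D^{k-1}\xi_kM_{f,2}=-(2i)^{1-k}D^{k-1}F_{f^c}=-\frac{(k-2)!}{(4\pi)^{k-1}}f^c .
\]
As $y\to\infty$, the functions $F_f$ and $IF_f$ are bounded, while $K$ and all
$h^{(\ell)}$ lie in $\QQ$. So the real-analytic functions $M_{f,2}$ and $G$ are
$O(e^{Cy})$, and $M_{f,2}\in H_{k,2}^+$.

It remains to read off the harmonic part. Integrating \eqref{Ff} along the
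vertical ray, and comparing the definition of $\NN$ with \eqref{bold}, we find
\begin{align*}
IF_f&=(k-2)!\sum_{n>0}a(n)\G(1-k,4\pi ny)q^{-n},\\
\NN(q^n)&=-\frac{(2\pi in)^{k-1}}{(k-2)!}\,\mathbf\Gamma_{k-1}(4\pi ny)q^n
\quad(n\ne0),\qquad \NN(1)=\frac{(2iy)^{1-k}}{k-1}.
\end{align*}
So $K$ is the first sum in \eqref{exp}, $IF_f$ is the second, and $-\NN h$ is
the rest. The last assertion is now \eqref{per1}.
\end{proof}

\begin{remark}
The construction applies to every invariant $G=F_f^c-h^\flat$ with $f\in S_k$
and $h\in\QQ$. Since $(q^n)^\flat=\G(k-1,4\pi ny)q^{-n}/(k-2)!$, the usual
Fourier expansion \cite[\S3]{BF} shows that all $G\in H_{2-k}^+$ have this
shape. We thus also recover the surjectivity of $\xi_k:H_{k,2}^+\to H_{2-k}^+$
from \cite[Theorem 4.3]{BDR}.
\end{remark}

\section{The mock Eichler-Shimura isomorphism}\label{ESsec}

Let $W_{k-2}\subset V_{k-2}$ consist of the polynomials that satisfy the period
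relations in weight $2-k$. The classical Eichler-Shimura isomorphism (see
\cite[\S1.1]{KZ}) states that
\begin{equation}\label{ES}
S_k\oplus S_k\longrightarrow W_{k-2}/\C\bigl(z^{k-2}-1\bigr),\qquad
(f,g)\longmapsto r_f(z)+r_g(-z)
\end{equation}
is bijective. As in \cite{BDR}, let $U_{k,2}$ be the space of periodic
$F\in\OO+\bigoplus_{\ell=1}^{k-1}y^{-\ell}V_{k-2}$ with $\xi_kF\in V_{k-2}$,
and put $V_{k,2}:=U_{k,2}|_k(S-1)$. By \eqref{cob}, $V_{k,2}\subset W_{k,2}$.
We prove Theorem \ref{C} with additional control of $F$ at the cusp.

\begin{theorem}\label{mockES}
Each $P\in W_{k,2}$ has a decomposition
\begin{equation}\label{dec}
P=\widehat r_{f,2}+\widehat r^{\,*}_{g,2}+F|_k(S-1),\qquad
f,g\in S_k,\quad F\in U_{k,2},
\end{equation}
and $F$ may be taken in $\C y^{1-k}+\QQ$. The pair $(f,g)$ is determined by $P$,
and $P\mapsto(f,g)$ induces a $\C$-linear isomorphism
$W_{k,2}/V_{k,2}\cong S_k\oplus S_k$.
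\end{theorem}

\begin{proof}
For $F\in U_{k,2}$, the polynomial $\xi_kF$ is periodic, hence constant. By
\eqref{per2}, any decomposition \eqref{dec} therefore implies
\begin{equation}\label{shadow}
(2i)^{k-1}\xi_kP\equiv r_{f^c}(z)+r_{g^c}(-z)\pmod{\C\bigl(z^{k-2}-1\bigr)}.
\end{equation}
Since $\xi_kP\in W_{k-2}$, the bijection \eqref{ES} shows that exactly one pair
$(f,g)$ satisfies \eqref{shadow}. This proves uniqueness.

For existence, take that pair. Because
$\xi_k\bigl(y^{1-k}|_k(S-1)\bigr)=(1-k)(z^{k-2}-1)$, there is an $a\in\C$ for
which
\[
P-\widehat r_{f,2}-\widehat r^{\,*}_{g,2}-ay^{1-k}|_k(S-1)
\]
is holomorphic. This function satisfies the period relations, so by Lemma
\ref{comp} it equals $H|_k(S-1)$ with $H\in\QQ$. Put $F:=ay^{1-k}+H$.

The map $P\mapsto(f,g)$ is linear by \eqref{shadow}, since $\xi_k$ and
$f\mapsto f^c$ are both antilinear. It is onto by Theorem \ref{period}, and its
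kernel is $V_{k,2}$ by \eqref{dec}.
\end{proof}

\begin{remark}
Precomposing the inverse map with $(f,g)\mapsto(f^c,g^c)$ gives the $\R$-linear
isomorphism stated in \cite[Theorem 5.3]{BDR}.
\end{remark}

\section{Cohomological interpretation}

Solutions of the period relations are the values at $S$ of the cocycles that
vanish at $T$. In this language, Lemma \ref{comp} says that every such cocycle
with values in $\OO$ is the coboundary of an element of $\QQ$. The
cohomological result of \cite{BDR} does not even need the lemma.

\begin{corollary}[\cite{BDR}, Theorem 6.1]
For $f\in S_k$, the cocycle with $T\mapsto0$ and $S\mapsto\widehat r_{f,2}$ is a
coboundary in the weight $k$ module of functions that are killed by
$\xi_{2-k}\xi_k$ and grow at most linearly exponentially at the cusps.
\end{corollary}

\begin{proof}
By \eqref{per1} it is the coboundary of $IF_f$, and $\xi_{2-k}\xi_kIF_f=0$ by
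\eqref{xiI}. If $f\ne0$ then $k\ge12$, so Hecke's bound $a(n)=O(n^{k/2})$ and
\eqref{Ff} show that $F_f$ is bounded on $\HH$. Hence $IF_f=O(y^{1-k})$ on all
of $\HH$, which gives polynomial growth at every cusp.
\end{proof}

\end{document}
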